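\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\NN}{\mathcal N}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dvg}{\operatorname{div}_\Gamma}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pair}[1]{\langle #1\rangle_\times}
\newcommand{\ip}[1]{(#1)_\kappa}
\newcommand{\nk}[1]{\lVert #1\rVert_\kappa}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\half}{\tfrac12}
\newcommand{\ein}{e^{\mathrm{in}}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\weak}{\rightharpoonup}

\title{An unconditionally stable combined field integral equation\\
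for electromagnetic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the scattering of time-harmonic electromagnetic waves by a perfectly conducting Lipschitz obstacle. The known stability theorems for Galerkin boundary element methods require a sufficiently fine mesh, together with a discrete Hodge decomposition or a stable dual mesh. We give a combined field method that needs none of these. The magnetic field equation is imposed in the least-squares sense, and the discrete defect of a Calder\'on identity is added as a Hermitian stabilization. For every wave number and every choice of conforming subspaces, the method is uniquely solvable and quasi-optimal, with a constant independent of the subspaces. There is no parameter to tune. At resonances the method uses a smooth interior null-field term, which can be omitted for Raviart--Thomas elements on all shape-regular meshes. With operator preconditioning, every GMRES step reduces the residual by a fixed factor. On simply connected boundaries the constants remain bounded as the wave number tends to zero.
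\end{abstract}

\section{Introduction}

\subsection{The scattering boundary value problem}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with connected boundary $\Gamma$ and outward unit normal $n$. Both $\Omega$ and $\Omega^c:=\R^3\setminus\overline\Omega$ are then connected. We fix a wave number $\kappa>0$ and an incident field $\ein$ that solves \eqref{eq:wave} near $\overline\Omega$. The field $e$ scattered by a perfect conductor occupying $\Omega$ is the unique solution in $\Omega^c$ of
\begin{gather}
\curl\curl e-\kappa^2e=0,\label{eq:wave}\\
(e+\ein)\times n=0\ \text{ on }\Gamma,\qquad
\lim_{r\to\infty}\int_{|x|=r}\Big|\curl e\times\frac xr-i\kappa e\Big|^2ds=0;\label{eq:bc}
\end{gather}
see \cite{BH03,CK}. We call $\kappa$ \emph{resonant} if \eqref{eq:wave} has a nonzero solution in $\Omega$ with vanishing tangential trace.

\subsection{Challenges in boundary element methods}
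The electric and magnetic field integral equations (EFIE and MFIE) lose uniqueness at resonant wave numbers. Combined field integral equations (CFIEs) repair this at the continuous level. Their discrete stability is usually derived from a generalized G{\aa}rding inequality, which leads to two restrictions. First, the meshwidth must lie below a threshold $h_0$ that is not known in practice. Second, the boundary element spaces must reproduce the isomorphism in that inequality, through a discrete Hodge decomposition or a dual mesh. This has to be verified anew for each class of elements and meshes.

A strictly coercive form would remove both restrictions. Normal equations are coercive, but they contain products of boundary integral operators, and discretizing these products brings back an inf-sup condition. The aim here is to obtain coercivity on arbitrary subspaces without assembling any such product.

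\subsection{Previous and related works}
For the EFIE at nonresonant wave numbers, asymptotic quasi-optimality is known for shape-regular meshes \cite{HS}, for $hp$-elements \cite{BHH}, and for anisotropic graded meshes under a restriction on the grading \cite{BN}. An asymptotic result for the MFIE, under a geometric assumption, is given in \cite{LC2}. CFIEs on Lipschitz domains were introduced by Buffa and Hiptmair \cite{BH04} and by Steinbach and Windisch \cite{SW}. In those papers, coercivity means a G{\aa}rding inequality.

Our starting point is the work of Le and Cools \cite{LC}. They combine the operators of wave numbers $\kappa$ and $i\kappa$ and use a Calder\'on identity to prove a generalized G{\aa}rding inequality. They discretize with Raviart--Thomas and Buffa--Christiansen elements on quasi-uniform meshes of a polyhedron. For $h<h_0$ they obtain quasi-optimality and a bounded spectral condition number \cite[Theorems~5.4 and~5.6]{LC}. Bounded iteration counts and low-frequency stability are observed there numerically. Recently, Nguyen, Cools and Le \cite{NCL} proved mesh-independent two-step convergence of weighted GMRES for the Calder\'on preconditioned EFIE, at nonresonant wave numbers and on sufficiently fine meshes.

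Strictly coercive boundary integral equations are known for acoustic scattering by star-shaped obstacles \cite{SCGS} and for the Laplace equation on Lipschitz domains \cite{CWS}. For volume discretizations, stability without a mesh condition is studied in, e.g., \cite{FW,CFS}. We are not aware of a result of this kind for boundary element approximations of \eqref{eq:wave}--\eqref{eq:bc}.

\subsection{Novelty and contributions}
We introduce a stabilized CFIE and prove the following.
\begin{enumerate}
\item For every Lipschitz $\Gamma$, every $\kappa>0$ and \emph{all} conforming subspaces, its Galerkin discretization is uniquely solvable and quasi-optimal, with a constant independent of the subspaces (Theorems~\ref{thm:coercive} and~\ref{thm:main}). This is the main result. It covers coarse, locally refined and anisotropic meshes and arbitrary polynomial degrees. All unknowns may be taken from the same space.
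\item At resonances, the first result uses an interior null-field term. For Raviart--Thomas elements on shape-regular meshes of any size this term can be dropped (Theorem~\ref{thm:RT}). The method then contains only the operators used in \cite{LC}.
\item With a spectrally equivalent preconditioner, each step of weighted GMRES reduces the residual by a factor independent of the mesh (Theorem~\ref{thm:gmres}).
\item If $\Gamma$ is simply connected, the constants are uniform for $0<\kappa\le\kappa_{\max}$ (Theorem~\ref{thm:low} and Corollary~\ref{cor:low}).
\end{enumerate}
We also show that the operator and the matrices of \cite{LC}, without any change, are strictly coercive when their coupling parameter is sufficiently negative. In that range the condition $h<h_0$ in \cite{LC} is unnecessary (Theorem~\ref{thm:LC}).

Several ingredients are borrowed. Adding the squared MFIE operator to the imaginary part of the EFIE is the idea of \cite{ES,SW}. Using the Calder\'on identity at $i\kappa$ to expose an elliptic term is the idea of \cite{LC}. Interior null-field equations go back to Waterman \cite{Wat} and Schenck \cite{Sch}. Deriving strict coercivity from a G{\aa}rding inequality and a signed imaginary part is familiar from the factorization method \cite{KG}. The new ingredient is the stabilization \eqref{eq:nV}. It is Hermitian, so it preserves the sign of the imaginary part, and it supplies ellipticity on the functions that the discretely tested MFIE fails to detect.

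\subsection{Outline}
Sections~\ref{sec:traces} and~\ref{sec:pot} collect the spaces and operators. Section~\ref{sec:cfie} defines the stabilized form and proves its coercivity. Section~\ref{sec:disc} treats the discretization and its iterative solution. Low frequencies are the subject of section~\ref{sec:low}, and the scheme of \cite{LC} that of section~\ref{sec:LC}. Section~\ref{sec:concl} lists what remains open.

\section{Traces and spaces}\label{sec:traces}
We use the sign conventions of \cite{LC}. Put $\gamma_Dw:=w\times n$, $\gamma_N:=\gamma_D\circ\curl$, and
\[
\pair{u,v}:=\int_\Gamma(u\times n)\cdot v\,ds .
\]
This pairing is bilinear and antisymmetric. The space $H^{-1/2}_\times(\Gamma)$ is the dual of $\gamma_D(H^1(\Omega)^3)$ with respect to it. We write $\norm{\cdot}_{-1/2}$ for the norms of both $H^{-1/2}_\times(\Gamma)$ and $H^{-1/2}(\Gamma)$. The energy trace space is
\[
X:=\{u\in H^{-1/2}_\times(\Gamma):\dvg u\in H^{-1/2}(\Gamma)\},\qquad
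\norm u_X^2:=\norm u_{-1/2}^2+\norm{\dvg u}_{-1/2}^2 .
\]

\begin{theorem}[{\cite[Sections~4 and~5]{BCS}}]\label{thm:traces}
The pairing $\pair{\cdot,\cdot}$ extends continuously to $X\times X$ and identifies $X$ with its dual. The trace $\gamma_D$ maps $H(\curl,\Omega)$ continuously onto $X$, and
\begin{equation}\label{eq:ibp}
\int_\Omega(w\cdot\curl z-\curl w\cdot z)\,dx=\pair{\gamma_Dw,\gamma_Dz}
\qquad\forall w,z\in H(\curl,\Omega).
\end{equation}
The transpose of $\dvg:X\to H^{-1/2}(\Gamma)$ is, up to sign, $\curl_\Gamma:H^{1/2}(\Gamma)\to X$. If $\Gamma$ is simply connected, the kernel of the former is the range of the latter.
\end{theorem}

Superscripts $-$ and $+$ denote traces from $\Omega$ and $\Omega^c$. If $w,z\in H(\curl,\Omega)$ both solve $\curl\curl w=\sigma^2w$, then \eqref{eq:ibp} gives Green's formula
\begin{equation}\label{eq:green}
\pair{\gamma_N^-w,\gamma_D^-z}=\int_\Omega(\curl w\cdot\curl z-\sigma^2w\cdot z)\,dx
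=\pair{\gamma_N^-z,\gamma_D^-w}.
\end{equation}

\section{Potentials and integral operators}\label{sec:pot}
Let $\sigma\in\{\kappa,i\kappa\}$ and $G_\sigma(x):=e^{i\sigma|x|}/(4\pi|x|)$. We regard densities in $H^{-1/2}(\Gamma)$ or $H^{-1/2}_\times(\Gamma)$ as distributions of class $H^{-1}(\R^3)$ supported on $\Gamma$. For two scalar or two vector densities we set
\[
g_\sigma(p,q):=\int_\Gamma\int_\Gamma G_\sigma(x-y)\,p(y)\cdot\overline{q(x)}\,ds(y)\,ds(x),
\]
in the sense of duality. The Maxwell potentials of $u\in X$ are
\[
\Psi^\sigma_{SL}u:=G_\sigma*u+\sigma^{-2}\nabla(G_\sigma*\dvg u),\qquad
\Psi^\sigma_{DL}u:=\curl(G_\sigma*u).
\]
They are radiating solutions of $\curl\curl w=\sigma^2w$ in $\R^3\setminus\Gamma$. The next theorem lists the known facts that we need; see \cite{BH03,SW} and \cite[Sections~3 and~4]{LC}.

\begin{theorem}\label{thm:ops}
There are bounded operators $S_\sigma,C_\sigma:X\to X$ with
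\begin{gather}
\gamma_D^\pm\Psi^\sigma_{SL}=S_\sigma,\qquad
\gamma_N^\pm\Psi^\sigma_{SL}=\gamma_D^\pm\Psi^\sigma_{DL}=\mp\half+C_\sigma,\label{eq:jump}\\
\pair{\bar v,S_\sigma u}=g_\sigma(u,v)-\sigma^{-2}g_\sigma(\dvg u,\dvg v),\label{eq:Sform}\\
S_\sigma C_\sigma=-C_\sigma S_\sigma,\qquad \tfrac14-C_\sigma^2=\sigma^2S_\sigma^2.\label{eq:calderon}
\end{gather}
The form $g_{i\kappa}$ is Hermitian, and $g_{i\kappa}(p,p)$ is equivalent to $\norm p_{-1/2}^2$. The operator $\delta C:=C_\kappa-C_{i\kappa}$ is compact on $X$, and so is the operator $\delta S$ defined by
\[
\pair{\bar v,\delta S\,u}=(g_\kappa-g_{i\kappa})(u,v)-\kappa^{-2}(g_\kappa-g_{i\kappa})(\dvg u,\dvg v).
\]
\end{theorem}

In particular $S_{i\kappa}$ is invertible, and
\begin{equation}\label{eq:ip}
\ip{u,v}:=\pair{\bar v,S_{i\kappa}u}=g_{i\kappa}(u,v)+\kappa^{-2}g_{i\kappa}(\dvg u,\dvg v)
\end{equation}
is an inner product on $X$ whose norm $\nk\cdot$ is equivalent to $\norm\cdot_X$. Operator norms, distances and orthogonal projections refer to \eqref{eq:ip} from now on. We define bounded operators $T,M,J,K$ on $X$ by
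\begin{equation}\label{eq:TMJK}
\begin{aligned}
\ip{Tu,v}&=\pair{\bar v,S_\kappa u},&\qquad \ip{Mu,v}&=\kappa^{-1}\pair{\bar v,(\half+C_\kappa)u},\\
\ip{Ju,v}&=(2\kappa)^{-1}\pair{\bar v,u},& \ip{Ku,v}&=\kappa^{-1}\pair{\bar v,C_{i\kappa}u}.
\end{aligned}
\end{equation}
The operators $R_1:=S_{i\kappa}^{-1}\delta S$ and $R_2:=\kappa^{-1}S_{i\kappa}^{-1}\delta C$ are compact. The form of $T-R_1$ is \eqref{eq:ip} with the sign of the last term reversed. Hence
\begin{equation}\label{eq:split}
\norm{T-R_1}\le1,\qquad M=J+K+R_2 .
\end{equation}
The following lemma is a version of the identity behind the contraction estimates in \cite{SW,LC2}.

\begin{lemma}\label{lem:pyth}
For all $u,v\in X$,
\begin{equation}\label{eq:pyth}
\ip{u,v}=\ip{Ju,Jv}-\ip{Ku,Kv}.
\end{equation}
In particular $\norm K\le\mu$, where $\mu:=\norm J$.
\end{lemma}

\begin{proof}
Write $S=S_{i\kappa}$ and $C=C_{i\kappa}$. Both commute with complex conjugation, and $J\pm K=\kappa^{-1}S^{-1}(\half\pm C)$. Put $y:=S^{-1}(\half+C)u$ and $z:=S^{-1}\bar u$. By \eqref{eq:calderon},
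\[
S^{-1}(\half-C)\bar u=(\half+C)z,\qquad (\half+C)y=S^{-1}(\tfrac14-C^2)u=-\kappa^2Su .
\]
We apply \eqref{eq:green} to $\Psi^{i\kappa}_{SL}z$ and $\Psi^{i\kappa}_{SL}y$ and obtain
\[
\kappa^2\ip{(J+K)u,(J-K)u}=\pair{(\half+C)z,Sy}=\pair{(\half+C)y,Sz}
=-\kappa^2\pair{Su,\bar u}=\kappa^2\nk u^2 .
\]
The real part of this identity is \eqref{eq:pyth} for $v=u$. Polarization completes the proof.
\end{proof}

\section{The combined field integral equation}\label{sec:cfie}
Our unknown is the surface current $\lambda:=\gamma_N^+(e+\ein)\in X$. The Stratton--Chu formula \cite{BH03} gives
\begin{equation}\label{eq:null}
\Psi^\kappa_{SL}\lambda=-e\ \text{ in }\Omega^c,\qquad \Psi^\kappa_{SL}\lambda=\ein\ \text{ in }\Omega .
\end{equation}
Let $B$ be either the empty set or any open ball with $\overline B\subset\Omega$. We write $(\cdot,\cdot)_B$ for the inner product of $L^2(B)^3$ and define the bounded operator
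\[
Z:X\to L^2(B)^3,\qquad Zu:=\kappa\,(\Psi^\kappa_{SL}u)|_B .
\]
The second identity in \eqref{eq:null} yields the EFIE, the MFIE and a null-field equation:
\begin{equation}\label{eq:three}
S_\kappa\lambda=\gamma_D\ein,\qquad(\half+C_\kappa)\lambda=\gamma_N\ein,\qquad Z\lambda=\kappa\ein|_B .
\end{equation}
Combining them gives the CFIE: for all $v\in X$,
\begin{equation}\label{eq:cfie}
\ip{T\lambda,v}+i\ip{M\lambda,Mv}+i(Z\lambda,Zv)_B
=\pair{\bar v,\gamma_D\ein}+\frac i\kappa\pair{\overline{Mv},\gamma_N\ein}+i\kappa(\ein,Zv)_B .
\end{equation}
For $B=\emptyset$ this is a direct equation of the type studied in \cite{SW}.

In a computation, $Mv$ is available only through its orthogonal projection $P_VMv$ onto a subspace $V$. To make up for the loss, we add the defect of \eqref{eq:pyth} on that subspace. For any closed subspace $V\subset X$, set
\begin{align}
n_V(u,v)&:=\ip{u,v}-\ip{P_VJu,P_VJv}+\ip{P_VKu,P_VKv},\label{eq:nV}\\
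b_V(u,v)&:=\ip{Tu,v}+2\,n_V(u,v)+i\ip{P_VMu,P_VMv}+i(Zu,Zv)_B .\label{eq:bV}
\end{align}
By Lemma~\ref{lem:pyth}, $n_V(u,v)=\ip{QJu,QJv}-\ip{QKu,QKv}$ with $Q=1-P_V$. Thus $n_X=0$, and $b_X$ is the form in \eqref{eq:cfie}. Moreover, for every $V$,
\begin{equation}\label{eq:bounded}
|b_V(u,v)|\le\Lambda\nk u\nk v,\qquad\Lambda:=\norm T+4\mu^2+\norm M^2+\norm Z^2 .
\end{equation}
Since $n_V$ is Hermitian,
\begin{equation}\label{eq:Im}
\Im b_V(u,u)=F(u)+\nk{P_VMu}^2+\norm{Zu}_B^2,\qquad F(u):=\Im\pair{\bar u,S_\kappa u}.
\end{equation}

\subsection{Uniqueness}
The term $F(u)$ is a multiple of the power radiated by the current $u$. We denote the set of nonradiating currents by $\NN:=\{u\in X:F(u)=0\}$.

\begin{theorem}[Uniqueness]\label{thm:unique}
Let $\kappa>0$.
\begin{enumerate}
\item[(a)] $F\ge0$. If $u_j\weak u$ in $X$ and $F(u_j)\to0$, then $u\in\NN$.
\item[(b)] If $u\in\NN$, then $w:=(\Psi^\kappa_{SL}u)|_\Omega$ satisfies $\gamma_D^-w=0$ and $\gamma_N^-w=u$. Hence $\NN=\{0\}$ unless $\kappa$ is resonant.
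\item[(c)] If $u\in\NN$ and $Mu=0$, then $u=0$. If $B\ne\emptyset$, $u\in\NN$ and $Zu=0$, then $u=0$.
\end{enumerate}
In particular, $\lambda$ is the only solution of \eqref{eq:cfie}.
\end{theorem}

\begin{proof}
The kernels $\Re G_\kappa$ and $\Im G_\kappa$ are real and even, so they define Hermitian forms. We have
\[
\Im G_\kappa(x)=\frac{\kappa}{16\pi^2}\int_{|d|=1}e^{i\kappa d\cdot x}\,ds(d).
\]
Let $\hat u(d):=\int_\Gamma e^{-i\kappa d\cdot y}u(y)\,ds(y)$. The same transform of $\dvg u$ equals $i\kappa\,d\cdot\hat u(d)$. Therefore \eqref{eq:Sform} gives
\[
F(u)=\kappa\int_{|d|=1}|u_\infty(d)|^2ds(d),\qquad u_\infty:=\frac1{4\pi}\big(\hat u-(d\cdot\hat u)d\big).
\]
So $F$ is the squared norm of a bounded linear image of $u$, which proves (a).

The function $u_\infty$ is the far field pattern of $\Psi^\kappa_{SL}u$. If it vanishes, then $\Psi^\kappa_{SL}u=0$ in the connected set $\Omega^c$, by Rellich's lemma \cite{CK} and analyticity. Now (b) follows from \eqref{eq:jump}.

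For (c), let $u\in\NN$. If $Mu=0$, then $u=\gamma_N^-w=(\half+C_\kappa)u=0$. If $Zu=0$ and $B\neq\emptyset$, the analytic field $w$ vanishes in $B$, hence in $\Omega$, and again $u=0$. The last assertion follows from (a), (c) and \eqref{eq:Im} with $V=X$.
\end{proof}

\subsection{Coercivity}
We shall prove that, for some $t\ge0$,
\begin{equation}\label{eq:coer}
\Re b_V(u,u)+t\,\Im b_V(u,u)\ge\half\nk u^2 .
\end{equation}
This is strict coercivity, since it can be written as
\begin{equation}\label{eq:rot}
\Re\big(\zeta\,b_V(u,u)\big)\ge\alpha\nk u^2,\qquad
\zeta:=\frac{1-it}{\sqrt{1+t^2}},\quad\alpha:=\frac1{2\sqrt{1+t^2}} .
\end{equation}
The number $t$ appears only in the analysis and is not a parameter of the method.

\begin{lemma}\label{lem:crit}
For every closed subspace $V\subset X$ and every $u\in X$,
\begin{equation}\label{eq:key}
\Re b_V(u,u)\ge\nk u\Big(\nk u-\nk{R_1u}-4\mu\nk{R_2u}-4\mu\nk{P_VMu}\Big).
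\end{equation}
Let $\mathcal F$ be a family of pairs $(U,V)$ of closed subspaces of $X$ such that
\begin{equation}\label{eq:P}
(U_j,V_j)\in\mathcal F,\quad U_j\ni u_j\weak u,\quad\Im b_{V_j}(u_j,u_j)\to0
\qquad\Longrightarrow\qquad u=0 .
\end{equation}
Then there is $t\ge0$ such that \eqref{eq:coer} holds for all $(U,V)\in\mathcal F$ and all $u\in U$.
\end{lemma}

\begin{proof}
The difference of squares in \eqref{eq:nV} factors as
\[
n_V(u,u)=\nk u^2-\Re\ip{P_V(J+K)u,P_V(J-K)u}.
\]
By \eqref{eq:split}, the first factor has norm at most $\nk{P_VMu}+\nk{R_2u}$. The second has norm at most $2\mu\nk u$. Also by \eqref{eq:split}, $\Re\ip{Tu,u}\ge-\nk u^2-\nk{R_1u}\nk u$. Inserting these bounds in \eqref{eq:bV} gives \eqref{eq:key}.

Suppose that no $t$ has the stated property. Then for each $j\in\mathbb N$ there are $(U_j,V_j)\in\mathcal F$ and $u_j\in U_j$ with $\nk{u_j}=1$ and
\begin{equation}\label{eq:contra}
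\Re b_{V_j}(u_j,u_j)+j\,\Im b_{V_j}(u_j,u_j)<\half .
\end{equation}
The real parts are bounded by \eqref{eq:bounded} and the imaginary parts are nonnegative. Hence the imaginary parts tend to zero, and $P_{V_j}Mu_j\to0$ by \eqref{eq:Im}. A subsequence of $(u_j)$ converges weakly, and its limit is zero by \eqref{eq:P}. Along it, $R_1u_j\to0$ and $R_2u_j\to0$ by compactness. Now \eqref{eq:key} gives $\liminf\Re b_{V_j}(u_j,u_j)\ge1$, which contradicts \eqref{eq:contra}.
\end{proof}

\begin{theorem}[Coercivity]\label{thm:coercive}
Let $\kappa>0$, and take $B\ne\emptyset$ if $\kappa$ is resonant. There is $t\ge0$, depending only on $\Gamma$, $\kappa$ and $B$, such that \eqref{eq:coer} and \eqref{eq:rot} hold for every closed subspace $V\subset X$ and every $u\in X$.
\end{theorem}

\begin{proof}
We verify \eqref{eq:P} for the family of all pairs. By \eqref{eq:Im}, $F(u_j)\to0$ and $Zu_j\to0$. Thus $u\in\NN$ and $Zu=0$. Theorem~\ref{thm:unique}(b) gives $u=0$ if $\kappa$ is not resonant, and Theorem~\ref{thm:unique}(c) does so if $B\ne\emptyset$.
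\end{proof}

\begin{remark}
Any one ball $B$ works for all $\kappa$, so the resonances need not be known. The proof uses only that $Z$ is bounded and injective on $\NN$. Since Maxwell eigenspaces have finite dimension, for a given $\kappa$ one may replace $Z$ by the values of $\Psi^\kappa_{SL}u$ at finitely many suitable points of $\Omega$.
\end{remark}

\begin{remark}
An arbitrary boundary condition $\gamma_D^+e=f\in X$ changes only the right-hand side. In that case $\lambda:=\gamma_N^+e$ satisfies $\Psi^\kappa_{SL}\lambda=-\Psi^\kappa_{DL}f$ in $\Omega$, and this interior field takes the place of $\ein$ in \eqref{eq:three}.
\end{remark}

\section{Galerkin discretization}\label{sec:disc}

\subsection{Mixed variational formulation}
Let $U_h,V_h\subset X$ be closed subspaces and $\mathbf X_h:=U_h\times V_h^3$. The index $h$ is only a label. We give $X^4$ the product norm, again denoted by $\nk\cdot$. Each of the three projections in $b_{V_h}$ is represented by an auxiliary unknown. The method is: find $x_h=(\lambda_h,\varphi_h,\psi_h,\chi_h)\in\mathbf X_h$ such that, for all $(u,v_1,v_2,v_3)\in\mathbf X_h$,
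\begin{equation}\label{eq:mixed}
\begin{aligned}
\ip{T\lambda_h,u}+2\ip{\lambda_h,u}+i(Z\lambda_h,Zu)_B\qquad\quad&\\
{}-2\ip{\varphi_h,Ju}+2\ip{\psi_h,Ku}+i\ip{\chi_h,Mu}&=\pair{\bar u,\gamma_D\ein}+i\kappa(\ein,Zu)_B,\\
\ip{\varphi_h,v_1}-\ip{J\lambda_h,v_1}&=0,\\
\ip{\psi_h,v_2}-\ip{K\lambda_h,v_2}&=0,\\
\ip{\chi_h,v_3}-\ip{M\lambda_h,v_3}&=-\kappa^{-1}\pair{\bar v_3,\gamma_N\ein}.
\end{aligned}
\end{equation}
By \eqref{eq:ip} and \eqref{eq:TMJK}, each term $\ip{\cdot,\cdot}$ is a standard Galerkin form of the identity, $S_\kappa$, $S_{i\kappa}$, $\half+C_\kappa$ or $C_{i\kappa}$, or the complex conjugate of one. No product or inverse of boundary integral operators occurs. The terms containing $Z$ have analytic kernels.

Let $a$ be the sesquilinear form on $X^4$ obtained by adding the left-hand sides. It does not depend on the subspaces. By \eqref{eq:three} and \eqref{eq:pyth},
\[
x:=(\lambda,J\lambda,K\lambda,0)
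\]
satisfies \eqref{eq:mixed} for all test functions in $X^4$. So \eqref{eq:mixed} is a conforming Galerkin method. We can now state the main result.

\begin{theorem}[Unconditional stability]\label{thm:main}
Let $\kappa>0$, and take $B\ne\emptyset$ if $\kappa$ is resonant. There are $c,C>0$, depending only on $\Gamma$, $\kappa$ and $B$, such that the following holds for all closed subspaces $U_h,V_h\subset X$. The form $a$ satisfies
\begin{equation}\label{eq:infsup}
\sup_{0\ne z\in\mathbf X_h}\frac{|a(y,z)|}{\nk z}\ge c\nk y\qquad\forall y\in\mathbf X_h,
\end{equation}
problem \eqref{eq:mixed} has a unique solution $x_h$, and
\begin{equation}\label{eq:cea}
\nk{x-x_h}\le C\min_{y\in\mathbf X_h}\nk{x-y}.
\end{equation}
In particular, $\nk{\lambda-\lambda_h}\le C\big(\dist(\lambda,U_h)+\dist(J\lambda,V_h)+\dist(K\lambda,V_h)\big)$.
\end{theorem}

\begin{proof}
Let $f=(f_0,f_1,f_2,f_3)\in\mathbf X_h$ and $P:=P_{V_h}$. Consider the problem of finding $y=(y_0,y_1,y_2,y_3)\in\mathbf X_h$ with $a(y,z)=\ip{f,z}$ for all $z\in\mathbf X_h$. Its last three rows say that
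\[
y_1=PJy_0+f_1,\qquad y_2=PKy_0+f_2,\qquad y_3=PMy_0+f_3 .
\]
With these values, the first row becomes
\[
b_{V_h}(y_0,u)=\ip{f_0,u}+2\ip{f_1,Ju}-2\ip{f_2,Ku}-i\ip{f_3,Mu}\qquad\forall u\in U_h .
\]
By \eqref{eq:rot} and the Lax--Milgram lemma, this has a unique solution, and
$\nk{y_0}\le\alpha^{-1}(1+4\mu+\norm M)\nk f$. Hence $y$ exists, is unique, and satisfies $c\nk y\le\nk f$, where $c>0$ depends only on $\alpha$ and $\Lambda$. This proves unique solvability and \eqref{eq:infsup}.

For $y,z\in\mathbf X_h$ we have $a(x_h-y,z)=a(x-y,z)$. Thus $\nk{x_h-y}\le c^{-1}\norm a\,\nk{x-y}$, and \eqref{eq:cea} follows with $C=1+\norm a/c$. The norm $\norm a$ is bounded in terms of $\Lambda$.
\end{proof}

No relation between $U_h$ and $V_h$ is required, and $V_h=U_h$ is allowed. The method converges as soon as the spaces approximate $\lambda$, $J\lambda$ and $K\lambda$.

\subsection{Raviart--Thomas boundary elements}
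Now let $\Omega$ be a Lipschitz polyhedron. For $\theta>0$, let $\mathfrak T_\theta$ be the set of all conforming triangulations of $\Gamma$ by flat triangles with angles at least $\theta$. They need not be fine or quasi-uniform. For such a mesh, $h$ is the length of the longest edge. The space $\mathrm{RT}_h\subset X$ consists of the $\dvg$-conforming fields that have the form $p+qx$ on each triangle, in planar coordinates, with $p\in\C^2$ and $q\in\C$. These spaces are asymptotically dense in $X$ as $h\to0$ \cite{BH03}.

The next lemma shows that they can come close to a nonradiating current only when the mesh is fine everywhere.

\begin{lemma}\label{lem:holmgren}
Let $u_j\in\mathrm{RT}_{h_j}$ for a sequence of meshes in $\mathfrak T_\theta$. If $u_j\weak u\in\NN\setminus\{0\}$, then $h_j\to0$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, each mesh has a triangle containing a disc of a fixed radius. After a further extraction the discs lie in one face and their centers converge. So there is a fixed open disc $D\subset\Gamma$ that lies in a single triangle of every remaining mesh. The restrictions $u_j|_D$ belong to a fixed three-dimensional space and converge to $u|_D$ as distributions. Hence $u|_D$ belongs to that space.

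Choose coordinates with $D\subset\{x_3=0\}$ and $n=e_3$ on $D$, and write $x'=(x_1,x_2,0)$. Then $u=p+qx'$ on $D$, where $p\cdot e_3=0$. Define
\[
w^*(x):=\kappa^{-1}\sin(\kappa x_3)\,(p+qx')+2q\kappa^{-2}\cos(\kappa x_3)\,e_3 .
\]
This field is divergence free and solves the Helmholtz equation, so it solves \eqref{eq:wave} in $\R^3$. On $D$ it satisfies $\gamma_Dw^*=0$ and $\gamma_Nw^*=p+qx'$.

Let $w$ be the field of Theorem~\ref{thm:unique}(b). Both traces of $w-w^*$ vanish on $D$. By \eqref{eq:ibp}, the extension of $w-w^*$ by zero solves \eqref{eq:wave} in a small ball about the center of $D$. It is analytic there and vanishes on half of the ball. Hence $w=w^*$ near that point, and therefore in $\Omega$. In particular, the tangential trace of $w^*$ vanishes on all of $\Gamma$.

Take a face whose normal $\nu$ is not parallel to $e_3$, and put $\tau:=e_3\times\nu$. On this face,
\[
0=\kappa\,w^*\cdot\tau=\sin(\kappa x_3)\,(p\cdot\tau+q\,x\cdot\tau).
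\]
The sine is nonzero on a dense subset of the face, so the second factor vanishes on it. Differentiating along $\tau$ gives $q=0$, and then $p\cdot(e_3\times\nu)=0$. The last equality is trivial for the other faces. The face normals of a bounded polyhedron span $\R^3$, so $p=0$. Thus $w=0$ and $u=\gamma_N^-w=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:RT}
Let $\Omega$ be a Lipschitz polyhedron, let $B=\emptyset$, and let $\kappa>0$ be arbitrary. For every mesh in $\mathfrak T_\theta$, with $U_h=V_h=\mathrm{RT}_h$, the form $b_{V_h}$ satisfies \eqref{eq:coer} on $U_h$ and the conclusions of Theorem~\ref{thm:main} hold. The constants depend only on $\Gamma$, $\kappa$ and $\theta$.
\end{theorem}

\begin{proof}
We verify \eqref{eq:P} for these pairs. As before, $u\in\NN$ and $P_{V_j}Mu_j\to0$. Suppose that $u\ne0$. Then $h_j\to0$ by Lemma~\ref{lem:holmgren}, so $P_{V_j}v\to v$ for each $v\in X$. It follows that
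\[
\ip{Mu,v}=\lim_j\ip{Mu_j,P_{V_j}v}=\lim_j\ip{P_{V_j}Mu_j,v}=0 .
\]
This contradicts Theorem~\ref{thm:unique}(c). So Lemma~\ref{lem:crit} applies. The proof of Theorem~\ref{thm:main} uses coercivity only on $U_h$.
\end{proof}

\subsection{Matrix representation}
Let $\{u_k\}$ and $\{v_k\}$ be bases of finite-dimensional spaces $U_h$ and $V_h$. Let $\mat S_U$ and $\mat S_V$ be their Gram matrices for \eqref{eq:ip}, and put
\[
\mat T_{mk}:=\ip{Tu_k,u_m},\qquad\mat Z_{mk}:=(Zu_k,Zu_m)_B,\qquad\mat J_{mk}:=\ip{Ju_k,v_m}.
\]
The matrices $\mat K$ and $\mat M$ are defined like $\mat J$. Eliminating the auxiliary unknowns from \eqref{eq:mixed} leaves the matrix of $b_{V_h}$ on $U_h$,
\begin{equation}\label{eq:A}
\mat A=\mat T+2\big(\mat S_U-\mat J^*\mat S_V^{-1}\mat J+\mat K^*\mat S_V^{-1}\mat K\big)
+i\,\mat M^*\mat S_V^{-1}\mat M+i\,\mat Z .
\end{equation}
Let $\mat H$ be a Hermitian positive definite preconditioner such that
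\begin{equation}\label{eq:equiv}
c_1\nk u^2\le\mat u^*\mat H^{-1}\mat u\le c_2\nk u^2
\end{equation}
for every $u\in U_h$ with coefficient vector $\mat u$.

Operator preconditioning \cite{CN,Hip} provides such a matrix. Suppose that $W_h\subset X$ has a basis $\{w_m\}$ and Gram matrix $\mat S_W$, that $\dim W_h=\dim U_h$, and that
\begin{equation}\label{eq:dual}
\sup_{0\ne w\in W_h}\frac{|\pair{\bar w,u}|}{\norm w_X}\ge\beta\norm u_X\qquad\forall u\in U_h .
\end{equation}
For $\mathrm{RT}_h$ on shape-regular quasi-uniform meshes, the Buffa--Christiansen space has this property with a uniform $\beta>0$ \cite{BC}. Put $\mat G_{mk}:=\pair{\bar w_m,u_k}$ and $\mat H:=\kappa^2\mat G^{-1}\mat S_W(\mat G^*)^{-1}$. Then
\begin{equation}\label{eq:H}
\mat u^*\mat H^{-1}\mat u=\sup_{0\ne w\in W_h}\frac{|\pair{\bar w,u}|^2}{\kappa^2\nk w^2}.
\end{equation}
So \eqref{eq:equiv} holds with $c_2=4\mu^2$ and with $c_1$ depending only on $\beta$, $\Gamma$ and $\kappa$. The dual space serves only the solver and has no influence on $x_h$.

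\begin{theorem}\label{thm:gmres}
In the setting of Theorem~\ref{thm:main} or Theorem~\ref{thm:RT}, assume \eqref{eq:equiv} and put $\varrho:=\alpha c_1/(\Lambda c_2)$. Equip the coefficient space with the inner product $[\mat u,\mat v]:=\mat v^*\mat H^{-1}\mat u$. In the induced norm, the condition number of $\mat H\mat A$ is at most $1/\varrho$. The same bound holds for its spectral condition number. The residuals of GMRES for $\mat H\mat A$ in this inner product, with or without restarts, satisfy
\[
\norm{\mat r_{k+1}}\le\sqrt{1-\varrho^2}\,\norm{\mat r_k}\qquad\forall k\ge0 .
\]
\end{theorem}

\begin{proof}
We follow the argument of \cite{EES}. Since $[\mat H\mat A\mat u,\mat v]=b_{V_h}(u,v)$, the bounds \eqref{eq:bounded}, \eqref{eq:rot} and \eqref{eq:equiv} give
\[
\norm{\mat H\mat A}\le\Lambda/c_1,\qquad\Re\big(\zeta[\mat H\mat A\mat u,\mat u]\big)\ge(\alpha/c_2)[\mat u,\mat u].
\]
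Hence $\norm{(\mat H\mat A)^{-1}}\le c_2/\alpha$, which proves both condition number bounds. For $\omega:=\alpha c_1^2/(c_2\Lambda^2)$, expanding the square gives $\norm{\mat I-\omega\zeta\mat H\mat A}^2\le1-\varrho^2$. The vector $(\mat I-\omega\zeta\mat H\mat A)\mat r_k$ is among the residuals over which step $k+1$ minimizes.
\end{proof}

\begin{remark}
A product with $\mat A$ requires three solves with $\mat S_V$. These can be avoided. If $V_h=U_h$, then \eqref{eq:infsup} and \eqref{eq:equiv} bound the condition number, in the weighted norm, of the block matrix of \eqref{eq:mixed} preconditioned by $\operatorname{diag}(\mat H,\mat H,\mat H,\mat H)$. Conjugate gradients for the associated normal equations therefore converge at a mesh-independent rate.
\end{remark}

\section{Low frequencies}\label{sec:low}
The powers of $\kappa$ in $J$, $K$, $M$ and $Z$ were chosen so that the method needs no rescaling as $\kappa\to0$.

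\begin{theorem}\label{thm:low}
Let $\Gamma$ be simply connected and $\kappa_{\max}>0$. Consider either a fixed ball $B\ne\emptyset$ and arbitrary subspaces, or the setting of Theorem~\ref{thm:RT}. Then $\Lambda$ is bounded for $0<\kappa\le\kappa_{\max}$, and the inequality in \eqref{eq:rot} holds on this range with one $\alpha>0$ and one $\zeta$ of modulus one. Consequently the constants in \eqref{eq:infsup} and \eqref{eq:cea} are independent of $\kappa\in(0,\kappa_{\max}]$.
\end{theorem}

\begin{proof}
First let $\kappa\le1$. The symbols $C$ and $\simeq$ involve constants independent of $\kappa$ and of the subspaces. The Fourier multiplier of $G_{i\kappa}$ is $(|\xi|^2+\kappa^2)^{-1}$, so $g_i(p,p)\le g_{i\kappa}(p,p)\le g_0(p,p)$. Therefore
\begin{equation}\label{eq:norms}
\nk u\simeq\norm u_{-1/2}+\kappa^{-1}\norm{\dvg u}_{-1/2}.
\end{equation}

\emph{Step 1: $\mu\le C$.} By Theorem~\ref{thm:traces}, divergence-free elements of $X$ pair to zero with each other. By the same theorem and the closed range theorem, $\dvg$ has closed range. So every $u\in X$ splits as $u_0+u_1$ with
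\[
\dvg u_0=0,\qquad\norm{u_1}_X\le C\norm{\dvg u}_{-1/2}\le C\kappa\nk u .
\]
We split $v$ in the same way. Then $\pair{\bar v,u}=\pair{\bar v,u_1}+\pair{\bar v_1,u_0}$, and its modulus is at most $C\kappa\nk u\nk v$. By \eqref{eq:TMJK}, $\mu\le C$.

\emph{Step 2: $\norm{R_1}+\norm{R_2}\le C\kappa$.} Consider a kernel $k(x)=p(x)+|x|q(x)$ with $p,q$ smooth. For a smooth cutoff $\phi$, the distribution $\Delta^2(\phi k)$ is a finite measure. Indeed, $\Delta^2|x|=-8\pi\delta_0$, and the derivatives of $|x|$ up to order three are locally integrable. So the Fourier transform of $\phi k$ is $O((1+|\xi|)^{-4})$. It follows that convolution with $k$ maps densities on $\Gamma$ to $H^3$ of a neighborhood of $\overline\Omega$. Its norm is controlled by the $C^4$ norms of $p$ and $q$ on a fixed ball.

The power series of the exponential gives
\[
G_\kappa-G_{i\kappa}=\frac{(1+i)\kappa}{4\pi}+\kappa^2\big(p_\kappa(x)+|x|q_\kappa(x)\big),
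\]
where all derivatives of $p_\kappa,q_\kappa$ are locally bounded, uniformly for $\kappa\le1$. The constant term does not contribute to $\delta C$, because the curl annihilates it. Hence the form $g_\kappa-g_{i\kappa}$ has norm at most $C\kappa$, and
\[
|\pair{\bar v,\delta C\,u}|\le C\kappa^2\norm u_{-1/2}\norm v_{-1/2}.
\]
Together with \eqref{eq:norms}, these bounds prove the claim.

\emph{Step 3: small $\kappa$.} Steps 1 and 2 and \eqref{eq:split} bound $\norm T$ and $\norm M$. Moreover,
$\norm{Zu}_B\le C(\kappa\norm u_{-1/2}+\kappa^{-1}\norm{\dvg u}_{-1/2})\le C\nk u$. So $\Lambda\le C$. Choose $\kappa_0\in(0,1]$ such that $\norm{R_1}+4\mu\norm{R_2}\le\frac14$ for $\kappa\le\kappa_0$. For these $\kappa$, \eqref{eq:key} and Young's inequality give
\[
\Re b_V(u,u)\ge\half\nk u^2-16\mu^2\nk{P_VMu}^2 .
\]
By \eqref{eq:Im}, inequality \eqref{eq:coer} holds with $t=16\sup_{\kappa\le1}\mu^2$.

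\emph{Step 4: $\kappa_0\le\kappa\le\kappa_{\max}$.} The kernel estimate of Step 2, applied to $G_\sigma-G_{\sigma'}$, shows that $S_\sigma$ and $C_\sigma$ depend continuously on $\sigma$ in the operator norm. Hence $T,M,J,K$ and the inner product \eqref{eq:ip} depend continuously on $\kappa$, as does $Z$. Let $P$ and $P'$ be the orthogonal projections onto $V$ for $\kappa$ and $\kappa'$. For $d:=(P-P')u\in V$,
\[
\nk d^2=\ip{u-P'u,d}-(u-P'u,d)_{\kappa'} .
\]
So $P_V$, and therefore $b_V$, is continuous in $\kappa$ uniformly with respect to $V$. Thus \eqref{eq:coer} at one wave number implies the same inequality, with $\frac14$ in place of $\frac12$, in a neighborhood of it. The left-hand side is nondecreasing in $t$. A finite cover of $[\kappa_0,\kappa_{\max}]$ now provides a single $t$, and continuity bounds $\Lambda$.

Finally, the constants in Theorem~\ref{thm:main} depend only on $\alpha$ and $\Lambda$.
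\end{proof}

\begin{corollary}\label{cor:low}
In Theorem~\ref{thm:low}, let $\Omega$ be a polyhedron and $U_h=\mathrm{RT}_h$. Let $W_h$ be the Buffa--Christiansen space, and assume \eqref{eq:dual} with a uniform $\beta$. For the preconditioner in \eqref{eq:H}, the number $\varrho$ in Theorem~\ref{thm:gmres} is bounded away from zero, independently of the mesh and of $\kappa\in(0,\kappa_{\max}]$.
\end{corollary}

\begin{proof}
Only a lower bound for $c_1$ with $\kappa\le1$ remains to be shown. Let $U^0$ and $W^0$ be the divergence-free subspaces of $U_h$ and $W_h$. If the mesh has $N_T$ triangles and $N_V$ vertices, then $\dim\dvg U_h\le N_T-1$ and $\dim\dvg W_h\le N_V-1$ \cite{BC}. Euler's formula gives $\dim U_h=N_T+N_V-2$, so $\dim U^0+\dim W^0\ge\dim U_h$. Since $U^0$ annihilates $W^0$, it is the whole annihilator of $W^0$ in $U_h$.

Fix $u\in U_h$ and put $s:=\sup_{0\ne w\in W_h}|\pair{\bar w,u}|/\nk w$. By \eqref{eq:norms}, $\nk w\le C\kappa^{-1}\norm w_X$. So \eqref{eq:dual} gives $\kappa\norm u_X\le Cs$.

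On $W^0$ we have $\nk w\le C\norm w_X$. The functional $w\mapsto\pair{\bar w,u}$ on $(W^0,\norm\cdot_X)$ therefore has norm at most $Cs$. Extend it to $W_h$ with the same norm. By \eqref{eq:dual}, the extension is represented by some $u'\in U_h$ with $\norm{u'}_X\le Cs$. Then $u-u'\in U^0$, whence $\norm{\dvg u}_{-1/2}\le Cs$.

By \eqref{eq:norms}, the two estimates give $\kappa\nk u\le Cs$. This is the required lower bound in \eqref{eq:H}.
\end{proof}

\section{The scheme of Le and Cools}\label{sec:LC}
The operator of \cite{LC} has a coupling parameter $\eta\in\R\setminus\{0\}$ and reads
\[
\mathcal L_\kappa:=i\eta\,S_\kappa S_{i\kappa}+(C_\kappa-\half)(\half+C_{i\kappa})
=(\kappa^2S_{i\kappa}+i\eta S_\kappa)S_{i\kappa}+\delta C\,(\half+C_{i\kappa}).
\]
It is discretized with $U_h=\mathrm{RT}_h$ and the Buffa--Christiansen space $W_h$. As in \cite{LC}, we consider a family of meshes in $\mathfrak T_\theta$ for which \eqref{eq:dual} holds uniformly and $W_h$ is asymptotically dense as $h\to0$. For $\xi\in W_h$, define $\varphi(\xi),\psi(\xi)\in U_h$ by
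\begin{equation}\label{eq:aux}
\pair{\bar w,\varphi(\xi)}=\pair{\bar w,S_{i\kappa}\xi},\qquad
\pair{\bar w,\psi(\xi)}=\pair{\bar w,(\half+C_{i\kappa})\xi}\qquad\forall w\in W_h .
\end{equation}
The matrix $\mat L$ of \cite{LC} represents the form
\[
l_h(\xi,u):=\pair{\bar u,(\kappa^2S_{i\kappa}+i\eta S_\kappa)\varphi(\xi)+\delta C\,\psi(\xi)},\qquad\xi\in W_h,\ u\in U_h .
\]

\begin{theorem}\label{thm:LC}
For every Lipschitz $\Gamma$ and every $\kappa>0$ there are $\eta_0,c>0$ such that
\begin{equation}\label{eq:LCc}
\Re\pair{S_{i\kappa}\bar\xi,\mathcal L_\kappa\xi}\ge c\nk\xi^2\qquad\forall\xi\in X,\ \eta\le-\eta_0 .
\end{equation}
For a polyhedron and a family of meshes as above, $\eta_0$ and $c$ can be chosen so that, on every mesh of the family,
\begin{equation}\label{eq:LCd}
\Re l_h(\xi,\varphi(\xi))\ge c\nk\xi^2\qquad\forall\xi\in W_h,\ \eta\le-\eta_0 .
\end{equation}
For each fixed $\eta\le-\eta_0$, Theorems~5.4 and~5.6 of \cite{LC} hold without the condition $h<h_0$. Moreover, GMRES for $(\mat G^*)^{-1}\mat L$ in the $\mat S_W$ inner product reduces the residual by a mesh-independent factor at every step.
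\end{theorem}

\begin{proof}
By \eqref{eq:dual}, $\nk{\varphi(\xi)}+\nk{\psi(\xi)}\le C\nk\xi$. Taking $w=\xi$ in \eqref{eq:aux} gives $\nk\xi\le C\nk{\varphi(\xi)}$. Also,
\[
\Re l_h(\xi,\varphi(\xi))=\kappa^2\nk{\varphi(\xi)}^2-\eta F(\varphi(\xi))+\Re\pair{\overline{\varphi(\xi)},\delta C\,\psi(\xi)}.
\]
Suppose that \eqref{eq:LCd} fails for all $\eta_0$ and $c$. Then there are meshes and $\xi_j\in W_{h_j}$, with associated $\varphi_j,\psi_j$, such that $\nk{\varphi_j}=1$ and
\[
\kappa^2+jF(\varphi_j)+\Re\pair{\bar\varphi_j,\delta C\,\psi_j}<1/j .
\]
Thus $F(\varphi_j)\to0$. Along a subsequence, $(\xi_j,\varphi_j,\psi_j)\weak(\xi,\varphi,\psi)$, with $\varphi\in\NN$ and $\nk\varphi\le1$. Since $\delta C$ is compact,
\begin{equation}\label{eq:limit}
\kappa^2+\Re\pair{\bar\varphi,\delta C\,\psi}\le0 .
\end{equation}
In particular $\varphi\ne0$, so $h_j\to0$ by Lemma~\ref{lem:holmgren}. Passing to the limit in \eqref{eq:aux} gives $\varphi=S_{i\kappa}\xi$ and $\psi=(\half+C_{i\kappa})\xi$. By \eqref{eq:calderon}, $\kappa^2S_{i\kappa}\varphi+\delta C\,\psi=(C_\kappa-\half)\psi$. Hence \eqref{eq:limit} implies
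\begin{equation}\label{eq:limit2}
\Re\pair{\bar\varphi,(C_\kappa-\half)\psi}\le0 .
\end{equation}
Let $w$ be the field that Theorem~\ref{thm:unique}(b) associates with $\varphi$. Formula \eqref{eq:green} for $\bar w$ and $\Psi^\kappa_{DL}\psi$ gives $\pair{\bar\varphi,(\half+C_\kappa)\psi}=0$. The field $z:=\Psi^{i\kappa}_{SL}\xi$ has the traces $\gamma_D^-z=\varphi\ne0$ and $\gamma_N^-z=\psi$. Using \eqref{eq:green} once more,
\[
\pair{\bar\varphi,(C_\kappa-\half)\psi}=\pair{\psi,\bar\varphi}=\int_\Omega\big(|\curl z|^2+\kappa^2|z|^2\big)dx>0 .
\]
This contradicts \eqref{eq:limit2} and proves \eqref{eq:LCd}. The same argument with $U_h=W_h=X$ proves \eqref{eq:LCc}. In that case the limit relations are immediate and Lemma~\ref{lem:holmgren} is not needed.

By \eqref{eq:LCd}, $l_h$ satisfies a uniform inf-sup condition. It is the Schur complement of the mixed system of \cite{LC}, whose eliminated blocks are uniformly stable by \eqref{eq:dual}. Unique solvability and quasi-optimality follow as in the proof of Theorem~\ref{thm:main}. Finally, $\varphi(\xi')$ has the coefficient vector $\mat G^{-1}\mat S_W\boldsymbol\xi'$, so
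\[
l_h(\xi,\varphi(\xi'))=(\boldsymbol\xi')^*\,\mat S_W(\mat G^*)^{-1}\mat L\,\boldsymbol\xi .
\]
Thus $(\mat G^*)^{-1}\mat L$ is uniformly bounded and coercive in the $\mat S_W$ inner product, and the proof of Theorem~\ref{thm:gmres} applies. For the usual real bases, this is the preconditioned matrix of \cite{LC}.
\end{proof}

The threshold $\eta_0$ is not explicit. The method \eqref{eq:mixed} has no such threshold.

\section{Conclusions}\label{sec:concl}
Scattering by a perfectly conducting Lipschitz obstacle admits a combined field method that is stable and quasi-optimal on all conforming subspaces, at every wave number. The price is three auxiliary unknowns, one more than in \cite{LC}.

Some questions remain. The constants come from a compactness argument, and we have no bound on their growth as $\kappa\to\infty$. We do not know whether the null-field term can be dropped at resonances for arbitrary subspaces. The low-frequency theorem does not cover multiply connected boundaries. The stability of the scheme commonly used in engineering, left open in \cite{LC}, is not addressed. Finally, the analysis assumes exact integration, and no numerical experiments are reported.

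\end{document}
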